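\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\LK}{\mathbb{L}^{K}}
\newcommand{\LE}{\mathbb{L}^{E}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Infinite rate mutually catalytic branching without duality.\\
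Uniqueness, stability and convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Klenke and Mytnik characterized infinite rate mutually catalytic branching on a
countable site space by a martingale problem. Their uniqueness proof, and its
extension to correlated noises by D\"oring and Mytnik, rest on a self-duality
that requires two types with the same linear migration. We prove that the
martingale problem is well-posed for Lipschitz drifts that preserve positivity,
for any finite number of types, and for site dependent correlations. This covers
type dependent migration, mutation and nonlinear selection. The proof gives a
H\"older estimate in Wasserstein distance, and hence a polynomial rate of
convergence for the finite rate models. We also prove the conjecture of Klenke
and Mytnik that the coordinates of their process do not hit the origin.
\end{abstract}

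\section{Introduction and main results}
\label{S1}
\subsection{Background and Motivation}

Let $S$ be a countable set of sites, inhabited by $d\geq2$ types whose masses
solve
\begin{equation}
\label{Efinite}
Y_{i,t}(k)=x_i(k)+\int_0^tB_i(Y_s;k)\,ds
+\int_0^t\gamma^{1/2}\sigma(Y_s(k))\,dW_{i,s}(k),\qquad k\in S,\ i=1,\dots,d.
\end{equation}
The $W(k)$, $k\in S$, are independent $d$-dimensional Brownian motions with
correlation matrices $\varrho(k)$. The mutually catalytic model of Dawson and
Perkins \cite{DP98} has $\sigma(v)=\sqrt{v_1v_2}$ and
\begin{equation}
\label{Eclassical}
d=2,\qquad \varrho_{12}(k)=0,\qquad B_i(x;k)=\sum_{l\in S}\cA(k,l)\,x_i(l),
\end{equation}
where the migration matrix $\cA$ is nonnegative off the diagonal.

In the setting \eqref{Eclassical}, Klenke and Mytnik \cite{KM12} identified the
limit as $\gamma\to\infty$. It is a jump process in which no site carries both
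types, and their main theorem says that it is the unique solution of a
martingale problem. The model with one colony is treated in \cite{KM10}, and
Klenke and Oeler \cite{KO10} gave a construction by a Trotter scheme. D\"oring
and Mytnik \cite{DM12} extended the theory to a constant correlation
$\varrho_{12}\in(-1,1)$, that is, to the symbiotic branching model of
\cite{EF04}, and related the case $\varrho_{12}=-1$ to the voter model. For a
general discussion of large noise limits, see \cite{FR23}.

Uniqueness in \cite{KM12} and \cite{DM12} comes from the self-duality found by
Mytnik \cite{Myt98}. As explained in \cite[Section 1.1]{KM20}, this tool is lost
when there is selection or when the motion depends on the type. The only
uniqueness result we know for interacting colonies with infinite rate and type
dependent motion is \cite[Theorem 1.1]{KM20}. There $S$ is finite,
$\varrho_{12}=-1$, and one of the two types does not move.

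Here we prove well-posedness without any duality, for general $B$, $d$ and
$\varrho(k)$. We compare an arbitrary solution with a Markov chain in which the
drift delivers mass in packets of size $\ep$. The operations of adding packets
commute with each other. As a consequence, the discrete gradient of the solution
of the backward equation of the chain grows by a factor of at most $\ep^{-Ct}$
in time $t$. The error of the comparison is this factor times a fixed positive
power of $\ep$, so it vanishes in the limit if $t$ is small.

Several ingredients are borrowed. The commutation identity for planar Brownian
motion is \cite[Lemma 3.1]{KM10}. The Trotter scheme, the exponential rescaling
of the mass, and the observation that the approximations solve the martingale
problem on a larger state space can be found in \cite{KO10}. Our moment bounds
use harmonic majorants in a wedge, as in \cite{Bur77}. The smoothing step is
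modelled on arguments of Kuznetsov \cite{Kuz76} and of DiPerna and Lions
\cite{DL89}, and H\"older exponents that decay in time are familiar from
transport by log-Lipschitz vector fields \cite{BC94}.

\subsection{Notation}

Let $K=[0,\infty)^d$ and $E=K\setminus(0,\infty)^d$. Thus $v\in E$ means that at
least one type is absent. For $v\in\R^d$, write $|v|=\sum_i|v_i|$ and
$\min v=\min_iv_i$. For $\phi\in[0,\infty)^S$ and $x\in(\R^d)^S$, put
$\|x\|_\phi=\sum_k\phi(k)|x(k)|$. We fix a weight $\beta\in(0,\infty)^S$,
abbreviate $\|x\|=\|x\|_\beta$, and define the Polish spaces
\[
\LL=\{x\in(\R^d)^S:\|x\|<\infty\},\qquad \LK=\LL\cap K^S,\qquad \LE=\LL\cap E^S.
\]
The distance from $x\in\LK$ to $\LE$ is
\[
\dist(x)=\sum_{k\in S}\beta(k)\min x(k).
\]
The drift is a map $B:\LK\to\LL$ with components
$B(x;k)=(B_i(x;k))_{i\leq d}$. The following is assumed throughout.

\begin{assumption}
\label{A1}
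\begin{itemize}
\item[(i)] There are a nonnegative matrix $A$ and a number $\Gamma>0$ such that
$\sum_k\beta(k)A(k,l)\leq\Gamma\beta(l)$ for all $l\in S$, and
\[
|B(x;k)-B(x';k)|\leq\sum_{l\in S}A(k,l)\,|x(l)-x'(l)|
\qquad\text{for all }x,x'\in\LK,\ k\in S.
\]
\item[(ii)] If $x_i(k)=0$, then $B_i(x;k)\geq0$.
\item[(iii)] Each $\varrho(k)$ is symmetric and nonnegative definite with unit
diagonal. There is a $\bar\varrho\in[0,1)$ such that
$\varrho_{ij}(k)\leq\bar\varrho$ for all $k$ and all $i\neq j$.
\end{itemize}
\end{assumption}

The model of \cite{KM12} satisfies this with $A(k,l)=|\cA(k,l)|$. A more general
example is
\[
B_i(x;k)=\sum_l\cA_i(k,l)x_i(l)+\sum_j\mu_{ij}x_j(k)
+s_i\,\frac{x_i(k)\,\bar x(k)}{x_i(k)+\bar x(k)},
\qquad \bar x(k)=\sum_lA_0(k,l)|x(l)|,
\]
with $0/0=0$. Here the migration matrices $\cA_i$ and the mutation matrix $\mu$
are nonnegative off the diagonal, the selection coefficients $s_i$ are real, and
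$|\cA_i|$ and $A_0\geq0$ satisfy the weight condition in (i).

For $v\in K$, let $Q^k_v$ be the law of $v+W_\tau(k)$, where
$\tau=\inf\{t\geq0:v+W_t(k)\in E\}$. For $\Lambda\subset S$ and
$x\in K^\Lambda$, let
\[
Q_x=\bigotimes_{k\in\Lambda}Q^k_{x(k)}\qquad\text{and}\qquad Qg(x)=\int g\,dQ_x.
\]
We write $\partial_{k,i}=\partial/\partial x_i(k)$, denote the corresponding unit
vector by $e_{k,i}$, and set
$\Delta_k=\sum_{i,j}\varrho_{ij}(k)\partial_{k,i}\partial_{k,j}$. For finite
$\Lambda$, let $\cH_\Lambda$ consist of the real functions $f$ that are $C^2$ in
a neighbourhood of $K^\Lambda$ and for which, on $K^\Lambda$, both $f$ and
$\nabla f$ are bounded and $\Delta_kf=0$ for every $k\in\Lambda$. We view the
elements of $\cH=\bigcup_\Lambda\cH_\Lambda$ as functions on $\LK$ and define
\[
\cG f(x)=\sum_{k,i}B_i(x;k)\,\partial_{k,i}f(x).
\]
This function is continuous and is bounded by a multiple of $1+\|x\|$.

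By $\cW$ we denote the Wasserstein distance of order one on
$(\LK,\|\cdot\|)$, applied to laws or to random variables. Recall that $\cW$ is
a complete metric on the laws with a finite first moment, and that
$\cW(\xi,\xi')$ is the supremum of $|\E[g(\xi)]-\E[g(\xi')]|$ over bounded
$1$-Lipschitz functions $g$ (see \cite[Chapter 6]{Vil09}). Finally, we fix
\begin{equation}
\label{Econst}
\theta=\arccos(-\bar\varrho),\qquad p\in(1,3/2]\text{ with }p\theta<\pi,\qquad
\kappa=p-1,\qquad c=16d/\kappa.
\end{equation}
The letter $C$ stands for finite constants that may change from line to line.

\subsection{Main Results}
\subsubsection*{Martingale Problem}

Let $X$ be a c\`adl\`ag $\LK$-valued process with $X_0=x$, adapted to a
filtration $(\cF_t)$ that satisfies the usual conditions. We call $X$ a
\emph{relaxed solution} if
\begin{equation}
\label{MP}
M^f_t:=f(X_t)-f(x)-\int_0^t\cG f(X_s)\,ds
\quad\text{is a local martingale for every }f\in\cH.\tag{MP}
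\end{equation}
A \emph{solution} of \eqref{MP} is a relaxed solution with values in $\LE$.

If $d=2$, then for $y\in K^S$ with finite support we define
\begin{multline*}
H(x,y)=\exp\Big(\sum_{k\in S}\Big[-\sqrt{1-\varrho_{12}(k)}\,
(x_1+x_2)(k)\,(y_1+y_2)(k)\\
+\ii\sqrt{1+\varrho_{12}(k)}\,(x_1-x_2)(k)\,(y_1-y_2)(k)\Big]\Big).
\end{multline*}
For constant correlation, this is the duality function of \cite{KM12} and
\cite{DM12}.

\begin{theorem}
\label{Tmain}
\textbf{(a)} For every $x\in\LE$, the martingale problem \eqref{MP} has a
solution started at $x$, and its law $P_x$ is unique. All the $M^f$ are
martingales.\smallskip

\textbf{(b)} Let $d=2$ and $\varrho_{12}(k)>-1$ for all $k$. A c\`adl\`ag
$\LE$-valued process solves \eqref{MP} if and only if $M^{H(\cdot,y)}$ is a
local martingale for every $y\in E^S$ with finite support.\smallskip

\textbf{(c)} The family $(P_x)_{x\in\LE}$ is strong Markov, and its semigroup
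maps $C_b(\LE)$ into itself.
\end{theorem}

By (b), the special case \eqref{Eclassical} is \cite[Theorem 1.1]{KM12}. (That
theorem also admits $y\in E^S$ with $|y(k)|\leq C\beta(k)$. This extension
follows from \eqref{Enorm} below by dominated convergence.)

The Lipschitz condition cannot be replaced by a H\"older condition of any order
$a<1$. Indeed, take one site, $d=2$ and $B(x)=(x_1^a\wedge1,0)$. Each of the
infinitely many solutions of $\dot x=B(x)$ started at $0$ solves \eqref{MP}.

\subsubsection*{Stability}

Theorem~\ref{Tmain} will be derived from the following estimate. It says that
two relaxed solutions have similar laws if they start close to each other and
stay close to $\LE$.

\begin{theorem}
\label{Tstab}
Let $T,R>0$ and $0<\alpha<e^{-c\Gamma T}$. There is a constant $C$ such that any
two relaxed solutions $X$ and $X'$, started at points $x$ and $x'$ of norm at
most $R$, satisfy
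\[
\sup_{t\leq T}\cW(X_t,X'_t)\leq C\Big(\|x-x'\|+\sup_{t\leq T}\E[\dist(X_t)]
+\sup_{t\leq T}\E[\dist(X'_t)]\Big)^{\alpha}.
\]
\end{theorem}

In particular, the transition probabilities of the infinite rate process are
locally H\"older continuous in the initial state.

\subsubsection*{The origin is not hit}

After their Theorem 1.3, Klenke and Mytnik \cite{KM12} conjecture that the
coordinates of their process do not hit $(0,0)$. For one colony with constant
immigration, this is \cite[Theorem 1.7]{KM10}. Of course, one has to exclude the
sites that no mass can reach. Given $\cA$ and $x$, we call $k$ \emph{accessible}
if there are $n\geq0$ and distinct sites $k=k_0,k_1,\dots,k_n$ with
$\cA(k_{m-1},k_m)>0$ for $1\leq m\leq n$ and $x(k_n)\neq0$.

\begin{theorem}
\label{Tpolar}
Let $X$ be the solution of \eqref{MP} started at $x\in\LE$.\smallskip

\textbf{(a)} Let $\varrho_{ij}(k)\leq0$ and $V_t=X_{i,t}(k)+X_{j,t}(k)$. Almost
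surely, for all $s<t$ with $V_s>0$, we have $\inf_{u\in[s,t]}V_u>0$.\smallskip

\textbf{(b)} Assume \eqref{Eclassical}. If $k$ is accessible, then almost surely
$X_t(k)\neq0$ and $X_{t-}(k)\neq0$ for all $t>0$. Otherwise, $X(k)\equiv0$
almost surely.
\end{theorem}

\subsubsection*{Convergence of the finite rate models}

Let $\sigma:K\to[0,\infty)$ be measurable and bounded away from zero on compact
subsets of $(0,\infty)^d$. As in \cite{KM12}, we suppose that for each
$\gamma>0$ a weak solution $Y^\gamma$ of \eqref{Efinite}, with continuous paths
in $\LK$, has been chosen. It need not be unique. Let $v_{(1)}\leq v_{(2)}$ be
the two smallest coordinates of $v\in K$.

\begin{theorem}
\label{Tconv}
Let $Y_0^\gamma=x\in\LE$ for all $\gamma$, and let $X$ have law $P_x$.\smallskip

\textbf{(a)} As $\gamma\to\infty$, the processes $Y^\gamma$ converge to $X$ in
finite-dimensional distributions, and in law for the pseudo-path topology of
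\cite{MZ84}.\smallskip

\textbf{(b)} Assume that $\sigma(v)^2\geq c_0\,v_{(1)}v_{(2)}$ for some $c_0>0$.
For $T>0$ and $0<\alpha<e^{-c\Gamma T}$, there is a constant $C$ such that
\[
\sup_{t\leq T}\cW(Y^\gamma_t,X_t)\leq C\gamma^{-\alpha}
\qquad\text{for all }\gamma>0.
\]
\end{theorem}

Part (a) extends \cite[Theorem 1.5]{KM12}. Part (b) appears to be new even for
the Dawson--Perkins model. We do not claim that the exponent is optimal, and we
do not study the analogue of the Poisson driven equation of \cite{KM12} for
general drifts.

\subsection{Organization of the paper}

Section~\ref{S2} introduces the Trotter approximations and proves moment bounds
for all relaxed solutions. The core of the paper is Section~\ref{S3}, where we
prove Theorem~\ref{Tstab}. Parts (a) and (c) of Theorem~\ref{Tmain} follow in
Section~\ref{S4}. Sections~\ref{S5} and \ref{S6} contain the proofs of
Theorems~\ref{Tpolar} and \ref{Tconv}. The facts that we need about $Q$ are
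proved in Appendix A, independently of the rest, and Theorem~\ref{Tmain}(b) is
proved in Appendix B.

\section{Approximating processes and moment bounds}
\label{S2}
\subsection{A change of scale and the Trotter approximations}

It is convenient to make the drift nonnegative. Setting $x_i(k)$ to zero changes
$B_i(x;k)$ by at most $A(k,k)x_i(k)$, and $A(k,k)\leq\Gamma$. Hence
Assumption~\ref{A1}(ii) gives
\begin{equation}
\label{Epos}
B_i(x;k)+\Gamma x_i(k)\geq0.
\end{equation}
For a relaxed solution $X$, we always write $Z_t=e^{\Gamma t}X_t$. The drift of
$Z$ is
\[
b(t,z):=e^{\Gamma t}B(e^{-\Gamma t}z)+\Gamma z\in\LK.
\]
Let $\bar A(k,l)=A(k,l)+\Gamma\1_{\{k=l\}}$ and
$(\phi\bar A)(l)=\sum_k\phi(k)\bar A(k,l)$, so that
$\beta\bar A\leq2\Gamma\beta$. The map $b$ is jointly continuous, and
\begin{equation}
\label{Eb}
\|b(t,z)-b(t,z')\|\leq2\Gamma\|z-z'\|,\qquad
\|b(t,z)\|_\phi\leq e^{\Gamma t}\|B(0)\|_\phi+\|z\|_{\phi\bar A}.
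\end{equation}

Picard iteration for $\dot z=b(t,z)$ stays in the closed cone $\LK$. Therefore
$\dot x=B(x)$ defines a global flow on $\LK$, along which each coordinate of
$e^{\Gamma t}x_t$ is nondecreasing. By the chain rule, its trajectories are
relaxed solutions.

Following \cite{KO10}, we define for $n\in\N$ and $x\in\LE$ a process $X^{(n)}$
started at $x$. It follows the flow on each interval $[m/n,(m+1)/n)$, and at the
end of the interval its current state $y$ is replaced by a sample from $Q_y$. By
Lemma~\ref{LA3}, this sample has mean $y$, so it lies in $\LE$ almost surely,
and
\begin{equation}
\label{Esub}
e^{\Gamma t}X^{(n)}_{i,t}(k),\ t\geq0,\quad\text{is a submartingale.}
\end{equation}
For $f\in\cH$, the process $M^f$ is constant between the resampling times. Its
jumps are bounded and have conditional mean zero, since $Qf=f$ by
Lemma~\ref{LA1}(ii). Thus $X^{(n)}$ is a relaxed solution.

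\subsection{Moment estimates for relaxed solutions}

Let $X$ be a relaxed solution started at $x\in\LK$. For $N>\|x\|$, let
$\tau_N=\inf\{t\geq0:\|Z_t\|>N\}$. These stopping times are positive and
increase to infinity.

\begin{lemma}
\label{Ltime}
Let $\Lambda$ be finite and let $f:[0,T]\times K^\Lambda\to\R$ be bounded, with
$f(t,\cdot)\in\cH_\Lambda$ for all $t$. Assume that $f$, $\partial_tf$ and
$\nabla f$ are jointly continuous. Then
\[
\E\big[f(T\wedge\tau_N,Z_{T\wedge\tau_N})\big]=f(0,x)
+\E\Big[\int_0^{T\wedge\tau_N}(\partial_tf+b\cdot\nabla f)(t,Z_t)\,dt\Big].
\]
\end{lemma}

\begin{proof}
The function $F(t,y)=f(t,e^{\Gamma t}y)$ satisfies the same hypotheses, and
$(\partial_tF+\cG F)(t,X_t)=(\partial_tf+b\cdot\nabla f)(t,Z_t)$. Let
$\tau=T\wedge\tau_N$ and $t_m=mT/n$. For fixed $t$, the process $M^{F(t,\cdot)}$
stopped at $\tau$ is bounded and hence is a martingale. So on $\{t_m<\tau\}$,
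the increment $F(t_{m+1},X_{t_{m+1}\wedge\tau})-F(t_m,X_{t_m})$ has the same
conditional expectation given $\cF_{t_m}$ as
\[
\int_{t_m}^{t_{m+1}}\partial_tF(t,X_{t_m})\,dt
+\int_{t_m}^{t_{m+1}\wedge\tau}\cG F(t_{m+1},X_t)\,dt.
\]
These integrands involve only states of norm at most $N$. Sum over $m$, take
expectations, and let $n\to\infty$ using bounded convergence.
\end{proof}

\begin{lemma}
\label{Lmom}
There is a constant $C_0$, depending only on $d$, $\bar\varrho$ and $p$, with
the following property. For $T>0$, let
\[
r_{x,T}=C_0\,e^{C_0T\bar A}h,\qquad\text{where }
h(k)=|x(k)|+Te^{\Gamma T}|B(0;k)|.
\]
Then every relaxed solution started at $x$ satisfies
\[
\E\big[|Z_t(k)|^p\big]^{1/p}\leq r_{x,T}(k)
\qquad\text{for all }t\leq T,\ k\in S.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $\phi\geq0$ have finite support $\Lambda$. Take $G_\phi$
from Lemma~\ref{LA3}, and let $g=G_\phi\wedge M$ for some $M>0$. Then
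$Qg\leq g$. By Lemma~\ref{LA1}(i), for $z\in K^\Lambda$, $k\in\Lambda$ and
$s>0$,
\begin{align*}
Qg(z+se_{k,i})-Qg(z)&=\int Q_z(dy)\,\big[Qg(y+se_{k,i})-g(y)\big]\\
&\leq\int Q_z(dy)\,\big|G_\phi(y+se_{k,i})-G_\phi(y)\big|
\leq Cs\,\phi(k)\big(\|z\|_\phi+s\phi(k)\big)^{p-1}.
\end{align*}
The last step uses Lemma~\ref{LA3} and Jensen's inequality. Let $U$ be as in
Lemma~\ref{LA1}(iii), with $\|U\|_\phi\leq\eta$. Then $f=\E[Qg(\cdot+U)]$ belongs
to $\cH_\Lambda$, and
$\partial_{k,i}f(z)\leq C\phi(k)(\|z\|_\phi+\eta)^{p-1}$. Since $b\geq0$,
Lemma~\ref{Ltime} yields
\[
\E[f(Z_{t\wedge\tau_N})]\leq C(\|x\|_\phi+\eta)^p
+C\int_0^t\E\big[\1_{\{s<\tau_N\}}\|b(s,Z_s)\|_\phi
(\|Z_s\|_\phi+\eta)^{p-1}\big]\,ds.
\]
As $M\uparrow\infty$, $f(z)$ increases to
$\E[QG_\phi(z+U)]\geq C^{-1}\|z\|_\phi^p$. We take this limit and then let
$\eta\downarrow0$. Define
\[
m_\phi(t)=\sup_{s\leq t}\E\big[\1_{\{s<\tau_N\}}\|Z_s\|_\phi^p\big]^{1/p},
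\qquad\text{so that}\qquad
\|x\|_\phi\leq m_\phi(t)\leq N\sup_k\frac{\phi(k)}{\beta(k)}.
\]
H\"older's inequality and \eqref{Eb} give
\[
m_\phi(t)^p\leq C\|x\|_\phi^p+Cm_\phi(t)^{p-1}
\int_0^t\big(e^{\Gamma s}\|B(0)\|_\phi+m_{\phi\bar A}(s)\big)\,ds.
\]
Hence, with a constant $C_0$ that does not depend on $\phi$ or $N$,
\begin{equation}
\label{Eiter}
m_\phi(t)\leq C_0\sum_k\phi(k)h(k)+C_0\int_0^tm_{\phi\bar A}(s)\,ds
\qquad\text{for }t\leq T.
\end{equation}

\textbf{Step 2.} By monotone convergence, \eqref{Eiter} holds for all
$\phi\geq0$. We start from $\phi=\1_{\{k\}}$ and iterate. Since
$\phi\bar A^n\leq(2\Gamma)^n\beta/\beta(k)$, the remainder after $n$ steps is at
most $N(2\Gamma C_0T)^n/(n!\,\beta(k))$, which tends to zero. Thus
$m_\phi(T)\leq r_{x,T}(k)$. Now let $N\to\infty$.
\end{proof}

\begin{corollary}
\label{Cmom}
For each $T>0$, there is a constant $C$ such that every relaxed solution
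satisfies
\begin{equation}
\label{Enorm}
\sup_{t\leq T}\E\big[\|Z_t\|^p\big]^{1/p}\leq\sum_k\beta(k)\,r_{x,T}(k)
\leq C(1+\|x\|).
\end{equation}
All the $M^f$, $f\in\cH$, are martingales. Furthermore,
\begin{equation}
\label{Etrotter}
\sup_{t\leq T}\E\big[\dist(X^{(n)}_t)\big]\leq C(1+\|x\|)/n.
\end{equation}
\end{corollary}

\begin{proof}
Minkowski's inequality and $\beta\bar A\leq2\Gamma\beta$ give \eqref{Enorm}.
Hence $\sup_{t\leq T}|M^f_t|$ is integrable. For \eqref{Etrotter}, note that
$\dist(X_t^{(n)})\leq\int_{\lfloor nt\rfloor/n}^t\|B(X_s^{(n)})\|\,ds$.
\end{proof}

\begin{lemma}
\label{Lcond}
Let $\mathcal C$ be a $\sigma$-algebra with
$\sigma(X_s)\subset\mathcal C\subset\cF_s$. Almost surely, the regular
conditional law of $(X_{s+t})_{t\geq0}$ given $\mathcal C$ is the law of a
relaxed solution started at $X_s$.
\end{lemma}

\begin{proof}
For each finite $\Lambda$ and each $n\in\N$, choose a countable subset of
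$\{f\in\cH_\Lambda:|f|+|\nabla f|\leq n\text{ on }K^\Lambda\}$ that is dense for
locally uniform convergence of $(f,\nabla f)$ on $K^\Lambda$. Let $f$ range over
these sets and $u<t$ over the nonnegative rationals. Let $F$ range over a
countable algebra that generates the $\sigma$-algebra of paths up to time $u$.
Outside a single null set, Corollary~\ref{Cmom} gives
\[
\E\big[(M^f_{s+t}-M^f_{s+u})\1_F(X_{s+\cdot})\,\big|\,\mathcal C\big]=0
\qquad\text{and}\qquad
\E\Big[\int_0^t\|X_{s+v}\|\,dv\,\Big|\,\mathcal C\Big]<\infty.
\]
Right continuity and dominated convergence extend the martingale property under
the conditional law to all times and all $f\in\cH$.
\end{proof}

\section{Stability of solutions to the martingale problem (MP)}
\label{S3}

For a relaxed solution $X$, let
\[
\Theta_T(X)=\E[\dist(X_T)]+\int_0^T\E[\dist(X_t)]\,dt.
\]
Most of this section is spent on the following short time version of
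Theorem~\ref{Tstab}.

\begin{proposition}
\label{Pshort}
Let $t_0>0$ and $0<a<1-c\Gamma t_0$. There is a constant $C$ such that for all
$T\leq t_0$ and all relaxed solutions $X$ and $X'$, started at arbitrary points
$x,x'\in\LK$,
\[
\cW(X_T,X'_T)\leq C\big(1+\|x\|+\|x'\|\big)^{1-a}
\big(\|x-x'\|+\Theta_T(X)+\Theta_T(X')\big)^a.
\]
\end{proposition}

In its proof, the constants $C$ depend only on $d$, $\bar\varrho$, $p$,
$\Gamma$, $\|B(0)\|$, $t_0$ and $a$.

\subsection{The approximate backward equation}

Put $R=1+\|x\|+\|x'\|$. By \eqref{Enorm}, we can choose $r\in(0,\infty)^S$ with
\[
r\geq r_{x,t_0}+r_{x',t_0}\qquad\text{and}\qquad\sum_k\beta(k)r(k)\leq CR.
\]
The number $r(k)$ will be the unit of mass at site $k$. Let $\ep\in(0,1/e]$ and
$\ell=\log(1/\ep)\geq1$. Choose a nonempty finite $\Lambda\subset S$ with
$\sum_{k\notin\Lambda}\beta(k)r(k)\leq\ep$. For $z$ in $\LK$ or in $K^\Lambda$,
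define the truncation $\widehat z\in\LK$ by
\[
\widehat z_i(k)=z_i(k)\wedge\frac{r(k)}\ep\quad\text{if }k\in\Lambda,\qquad
\widehat z_i(k)=0\quad\text{if }k\notin\Lambda.
\]
Lemma~\ref{Lmom} gives
$\E[|Z_t(k)|\1_{\{|Z_t(k)|>r(k)/\ep\}}]\leq\ep^\kappa r(k)$. Therefore
\begin{equation}
\label{Etrunc}
\E\big[\|\widehat Z_t-Z_t\|\big]\leq C\ep^\kappa R\qquad\text{for }t\leq t_0,
\end{equation}
and the same is true for $Z'$.

Let $J=\Lambda\times\{1,\dots,d\}$. For $m=(k,i)\in J$, we write
$\beta_m=\beta(k)$, $r_m=r(k)$ and $b_m(t,z)=b_i(t,z;k)$. On the Banach space of
bounded measurable functions $u:E^\Lambda\to\R$, define
\[
\partial^\ep_mu(y)=\frac{Qu(y+\ep r_me_m)-u(y)}{\ep r_m}
\qquad\text{and}\qquad
\cG^\ep_tu(y)=\sum_{m\in J}b_m(t,\widehat y)\,\partial^\ep_mu(y).
\]
By Lemma~\ref{LA1}(i), the operators $u\mapsto Qu(\cdot+v)$, $v\in K^\Lambda$,
commute. Hence
\begin{equation}
\label{Ecomm}
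\partial^\ep_m\partial^\ep_n=\partial^\ep_n\partial^\ep_m
\qquad\text{for all }m,n\in J.
\end{equation}
Since $\widehat y$ ranges over a compact set, the operators $\cG_t^\ep$ are
bounded and depend continuously on $t$ in operator norm. Since $b\geq0$, they
generate a Markov chain on $E^\Lambda$: at rate
$b_m(t,\widehat y)/(\ep r_m)$, the mass $\ep r_m$ is added to coordinate $m$,
and the site is resampled from its harmonic measure. The transition operators of
this chain are contractions. So Duhamel's formula gives, for every continuously
differentiable curve $(w_t)$ in our Banach space,
\begin{equation}
\label{Eduhamel}
\|w_t\|_\infty\leq\|w_T\|_\infty
+\int_t^T\|\partial_sw_s+\cG_s^\ep w_s\|_\infty\,ds.
\end{equation}

Fix a bounded $1$-Lipschitz function $g:\LK\to\R$, and let $(u_t)_{t\in[0,T]}$
solve the linear equation
\begin{equation}
\label{Eback}
\partial_tu_t+\cG^\ep_tu_t=0,\qquad u_T(y)=g(\widehat y).
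\end{equation}

\begin{lemma}[Gradient bound]
\label{Lgrad}
For all $t\leq T$ and $m\in J$, we have
\[
\|\partial^\ep_mu_t\|_\infty\leq L_\ep\,\beta_m,\qquad\text{where }
L_\ep=8d\ell\,\ep^{-16d\Gamma T}.
\]
\end{lemma}

\begin{proof}
Let $y\in E^\Lambda$ and $m=(k,i)$. Under $Q_{y+\ep r_me_m}$, only site $k$
moves, and it starts from a point whose smallest coordinate is at most
$\ep r_m$. Hence \eqref{EAlog} yields
\begin{equation}
\label{Epacket}
\frac1{\ep r_m}\int Q_{y+\ep r_me_m}(dz)\,\|\widehat z-\widehat y\|
\leq\beta_m\big(1+d(1+6\ell)\big)\leq8d\ell\,\beta_m.
\end{equation}
Let $\lambda(t)=\max_{m\in J}\|\partial^\ep_mu_t\|_\infty/\beta_m$. By
\eqref{Epacket}, we have $\lambda(T)\leq8d\ell$. We apply $\partial^\ep_m$ to
\eqref{Eback}. Because of \eqref{Ecomm}, the second order differences cancel,
and we get
\[
(\partial_t+\cG_t^\ep)\partial^\ep_mu_t(y)
=-\frac1{\ep r_m}\int Q_{y+\ep r_me_m}(dz)
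\sum_{n\in J}\big(b_n(t,\widehat z)-b_n(t,\widehat y)\big)\,\partial_n^\ep u_t(z).
\]
By \eqref{Eb}, the sum has absolute value at most
$2\Gamma\lambda(t)\|\widehat z-\widehat y\|$. Now \eqref{Eduhamel} and
\eqref{Epacket} give
\[
\lambda(t)\leq8d\ell+16d\Gamma\ell\int_t^T\lambda(s)\,ds,
\]
and the claim follows from Gronwall's lemma.
\end{proof}

\subsection{Smoothing}

Next we turn $u_t$ into a test function for \eqref{MP}. Fix a probability
density $\chi\in C_c^\infty((0,1))$. Let $V_m$ and $V'_m$, $m\in J$, be
independent, where $V_m$ is uniform on $[0,1]$ and $V'_m$ has density $\chi$.
Define
\[
U_m=\ep r_mV_m+\sqrt\ep\,r_mV'_m\qquad\text{and}\qquad
f(t,z)=\E\big[Qu_t(z+U)\big].
\]
Here and below, $z\in\LK$ is restricted to $\Lambda$ where necessary. By
Lemma~\ref{LA1}(iii), and since $t\mapsto u_t$ is continuously differentiable in
the supremum norm, $f$ satisfies the hypotheses of Lemma~\ref{Ltime}. Let
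$\xi_z$ have conditional law $Q_{z+U}$ given $U$, and put
\[
\omega(z)=\E\big[\|\widehat{\xi_z}-z\|\big].
\]
We use $U_m\leq2\sqrt\ep\,r_m$ and apply \eqref{EAlog} at each site of
$\Lambda$. This gives
\begin{equation}
\label{Eomega}
\begin{aligned}
\omega(z)&\leq\|\widehat z-z\|+d\sum_{k\in\Lambda}\beta(k)
\Big(2\sqrt\ep\,r(k)+\ep r(k)+6\ell\big(\min z(k)+2\sqrt\ep\,r(k)\big)\Big)\\
&\leq\|\widehat z-z\|+C\ell\big(\dist(z)+\sqrt\ep\,R\big).
\end{aligned}
\end{equation}

\begin{lemma}
\label{Lsmooth}
For all $t\leq T$ and $z,z'\in\LK$, we have
\begin{itemize}
\item[(i)] $|f(T,z)-g(z)|\leq\omega(z)$,
\item[(ii)] $|f(t,z)-f(t,z')|\leq L_\ep\|z-z'\|$,
\item[(iii)] $|(\partial_tf+b\cdot\nabla f)(t,z)|
\leq CL_\ep\big(\sqrt\ep\,(1+\|z\|)+\omega(z)\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) holds because $f(T,z)=\E[g(\widehat{\xi_z})]$.

Let $U^{(m)}=U-\ep r_mV_me_m$. The function $F(z)=\E[Qu_t(z+U^{(m)})]$ is
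smooth, and $f(t,z)=\int_0^1F(z+\ep r_mve_m)\,dv$. Using Lemma~\ref{LA1}(i), we
obtain
\[
\partial_mf(t,z)=\frac{F(z+\ep r_me_m)-F(z)}{\ep r_m}
=\E\big[Q(\partial_m^\ep u_t)(z+U^{(m)})\big].
\]
By Lemma~\ref{Lgrad}, this is bounded by $L_\ep\beta_m$, which proves (ii).

Passing from $U^{(m)}$ to $U$ amounts to shifting $V'_m$ by an independent
quantity of size at most $\sqrt\ep$. So the densities of $U^{(m)}$ and $U$
differ in $L^1$ by at most $\sqrt\ep\,\|\chi'\|_{L^1}$, and
\begin{equation}
\label{Econsist}
\big|\partial_mf(t,z)-\E[\partial^\ep_mu_t(\xi_z)]\big|
\leq C\sqrt\ep\,L_\ep\beta_m.
\end{equation}
By \eqref{Eback}, we have $\partial_tf(t,z)=-\E[\cG_t^\ep u_t(\xi_z)]$. Hence
\begin{align*}
(\partial_tf+b\cdot\nabla f)(t,z)
&=\sum_{m\in J}b_m(t,z)\big(\partial_mf(t,z)-\E[\partial^\ep_mu_t(\xi_z)]\big)\\
&\quad+\sum_{m\in J}\E\big[\big(b_m(t,z)-b_m(t,\widehat{\xi_z})\big)\,
\partial^\ep_mu_t(\xi_z)\big].
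\end{align*}
The first sum is bounded by $C\sqrt\ep\,L_\ep\|b(t,z)\|$, by \eqref{Econsist}.
The second is bounded by $2\Gamma L_\ep\,\omega(z)$, by \eqref{Eb} and
Lemma~\ref{Lgrad}. This proves (iii).
\end{proof}

\subsection{Proofs of Proposition~\ref{Pshort} and Theorem~\ref{Tstab}}

\begin{proof}[Proof of Proposition~\ref{Pshort}]
Since $\kappa\leq1/2$, we get from \eqref{Etrunc} and \eqref{Eomega} that
\[
\E[\omega(Z_t)]\leq C\ell\big(\ep^\kappa R+\E[\dist(X_t)]\big)
\qquad\text{for }t\leq T.
\]
We apply Lemma~\ref{Ltime} to $f$ and let $N\to\infty$. This is justified by
Lemma~\ref{Lsmooth}(iii) and dominated convergence. Together with
Lemma~\ref{Lsmooth}(i) and \eqref{Enorm}, it gives
\[
\big|\E[g(Z_T)]-f(0,x)\big|\leq C\ell L_\ep\big(\ep^\kappa R+\Theta_T(X)\big).
\]
The same bound holds for $X'$ and $x'$, with the same function $f$. Let
$\Xi=\|x-x'\|+\Theta_T(X)+\Theta_T(X')$. We use Lemma~\ref{Lsmooth}(ii) and take
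the supremum over $g$. As $16d=\kappa c$ and $c\Gamma t_0<1-a$, we conclude that
\[
\cW(X_T,X'_T)\leq\cW(Z_T,Z'_T)
\leq C\ell^2\ep^{-\kappa c\Gamma t_0}(\ep^\kappa R+\Xi)
\leq C\ep^{-\kappa(1-a)}(\ep^\kappa R+\Xi)
\]
for every $\ep\in(0,1/e]$. If $\Xi=0$, let $\ep\downarrow0$. If
$0<\Xi\leq e^{-\kappa}R$, choose $\ep^\kappa=\Xi/R$. If $\Xi>e^{-\kappa}R$, use
the bound $\cW(X_T,X'_T)\leq CR$ from \eqref{Enorm}. In each case,
$\cW(X_T,X'_T)\leq CR^{1-a}\Xi^a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tstab}]
Now constants may also depend on $T$, $R$ and $\alpha$. Choose $n>c\Gamma T$
with $(1-c\Gamma T/n)^n>\alpha$. Then Proposition~\ref{Pshort} applies with
$t_0=T/n$ and $a=\alpha^{1/n}$. Let $\Xi$ be the expression in parentheses in
the theorem. By \eqref{Enorm}, we have $\Xi\leq C$.

Fix $t\leq T$, and let $s_m=mt/n$ and $w_m=\cW(X_{s_m},X'_{s_m})$. Let $X^y$
have the conditional law of $X_{s_m+\cdot}$ given $X_{s_m}=y$, and define
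$X'^{\,y'}$ in the same way. By Lemma~\ref{Lcond}, these are relaxed solutions
for almost all $y$ and $y'$. Let $\Pi$ be an optimal coupling of $X_{s_m}$ and
$X'_{s_m}$. For every bounded $1$-Lipschitz $g$, Proposition~\ref{Pshort} bounds
$|\E[g(X_{s_{m+1}})]-\E[g(X'_{s_{m+1}})]|$ by
\[
C\int\Pi(dy,dy')\,\big(1+\|y\|+\|y'\|\big)^{1-a}
\big(\|y-y'\|+\Theta_{t/n}(X^y)+\Theta_{t/n}(X'^{\,y'})\big)^a.
\]
Since $\Theta_{t/n}$ is linear in the law of the process, H\"older's inequality
and \eqref{Enorm} give $w_{m+1}\leq C(w_m+\Xi)^a$. Starting from $w_0\leq\Xi$,
we get $w_m\leq C\,\Xi^{a^m}$ by induction. The case $m=n$ is the claim.
\end{proof}

\section{Existence and uniqueness of a solution to (MP)}
\label{S4}

Let $x\in\LE$. By Theorem~\ref{Tstab} and \eqref{Etrotter}, the laws of
$X^{(n)}_t$, $n\in\N$, form a Cauchy sequence for $\cW$. Denote the limit by
$p_t(x,\cdot)$. Since $\dist$ is $1$-Lipschitz, this measure is concentrated on
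$\LE$. Again by Theorem~\ref{Tstab}, the map $x\mapsto p_t(x,\cdot)$ is
continuous for $\cW$. Thus $p_t$ is a Markov kernel on $\LE$ that preserves
$C_b(\LE)$.

Fix $t_0=1/(4c\Gamma)$, and let $n\to\infty$ in Proposition~\ref{Pshort} with
$a=1/2$. For $t\leq t_0$ and every relaxed solution $X'$ started at $y\in\LK$,
we get
\begin{equation}
\label{Ekernel}
\cW\big(X'_t,p_t(x,\cdot)\big)\leq C\big(1+\|x\|+\|y\|\big)^{1/2}
\big(\|x-y\|+\Theta_t(X')\big)^{1/2}.
\end{equation}
Taking for $X'$ the trajectory of the flow started at $x$, we see that
\begin{equation}
\label{Ects}
\cW\big(p_t(x,\cdot),\delta_x\big)\longrightarrow0\qquad\text{as }t\downarrow0.
\end{equation}

\begin{proposition}
\label{Pfdd}
The kernels $(p_t)_{t\geq0}$ form a semigroup. Let $X^n$, $n\in\N$, be any
relaxed solutions started at $x\in\LE$ such that $\E[\dist(X^n_t)]\to0$ for
every $t$. Then their finite-dimensional distributions converge to those of the
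Markov process with semigroup $(p_t)$ started at $x$.
\end{proposition}

\begin{proof}
Define the continuous map $\pi:\LK\to\LE$ by $(\pi y)_i(k)=y_i(k)-\min y(k)$.
Note that $\|\pi y-y\|=d\cdot\dist(y)$. Let $g$ be bounded and Lipschitz,
$s\geq0$ and $t\leq t_0$. By Lemma~\ref{Lcond}, \eqref{Ekernel}, \eqref{Enorm}
and the Cauchy--Schwarz inequality,
\[
\E\Big[\big|\E[g(X^n_{s+t})\,|\,\cF_s]-p_tg(\pi X^n_s)\big|\Big]
\leq C\,\E\Big[\dist(X^n_s)+\dist(X^n_{s+t})
+\int_s^{s+t}\dist(X_u^n)\,du\Big]^{1/2}.
\]
The right hand side tends to zero by dominated convergence. The function
$(p_tg)\circ\pi$ is bounded and continuous, and it agrees with $p_tg$ on $\LE$.
Products of bounded Lipschitz functions are convergence determining. Hence, if
$0=s_0<s_1<\dots<s_m$ and all gaps are at most $t_0$, induction on $m$ shows
that the law of $(X^n_{s_1},\dots,X^n_{s_m})$ converges to
\[
p_{s_1}(x,dy_1)\,p_{s_2-s_1}(y_1,dy_2)\cdots p_{s_m-s_{m-1}}(y_{m-1},dy_m).
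\]
For the Trotter approximations, this yields
$p_{s_m}=p_{s_1}p_{s_2-s_1}\cdots p_{s_m-s_{m-1}}$, so $(p_t)$ is a semigroup.
Larger gaps are now handled by inserting additional time points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}(a) and (c)]
\textbf{Step 1 (Uniqueness).} If $X$ is a solution, then Proposition~\ref{Pfdd}
applies to the constant sequence $X^n=X$. This determines the finite-dimensional
distributions of $X$, and hence its law.

\textbf{Step 2 (Paths).} Let $X$ be a Markov process on $\LE$ with semigroup
$(p_t)$ started at $x$, as provided by Kolmogorov's extension theorem. It is the
limit of the $X^{(n)}$ in finite-dimensional distributions. By Fatou's lemma,
$Z_t=e^{\Gamma t}X_t$ satisfies the bounds of Lemma~\ref{Lmom}. By \eqref{Esub}
and uniform integrability, its coordinates are nonnegative submartingales. So,
almost surely, they have one-sided limits along the rationals at all times.
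Doob's inequality gives
\[
\E\Big[\sum_k\beta(k)\sup_{t\in\mathbb Q\cap[0,T]}|Z_t(k)|\Big]
\leq\frac p{p-1}\sum_k\beta(k)\,r_{x,T}(k)<\infty.
\]
By dominated convergence, the one-sided limits exist in the norm of $\LL$ as
well. The right limits form a c\`adl\`ag process in the closed set $\LE$. By
\eqref{Ects}, $X$ is right continuous in probability, so this process is a
modification of $X$. We denote it again by $X$.

\textbf{Step 3 (Martingale property).} Let $f\in\cH$ and $s<t$. Let $\Phi$ be a
bounded continuous function of the states at finitely many times in $[0,s]$. By
Corollary~\ref{Cmom},
\[
\E\big[\Phi(X^{(n)})\big(f(X^{(n)}_t)-f(X^{(n)}_s)\big)\big]
=\int_s^t\E\big[\Phi(X^{(n)})\,\cG f(X^{(n)}_u)\big]\,du.
\]
As $\cG f$ is continuous and grows at most linearly, \eqref{Enorm} allows us to
let $n\to\infty$. Hence $M^f$ is a martingale for the natural filtration of $X$
and, being right continuous, for its usual augmentation.

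\textbf{Step 4 (Strong Markov property).} The paths are right continuous and
$(p_t)$ preserves $C_b(\LE)$. The strong Markov property therefore follows by
approximating a stopping time from above by discrete ones.
\end{proof}

\section{Proof of Theorem~\ref{Tpolar}}
\label{S5}

Let $\vartheta=\arccos(-\varrho_{ij}(k))\in[0,\pi/2]$, and define the linear map
\[
\zeta(y)=e^{-\ii\vartheta/2}y_i(k)+e^{\ii\vartheta/2}y_j(k),\qquad y\in\LL.
\]
It sends $\LK$ into the sector
$\Sigma=\{se^{\ii\varphi}:s\geq0,\ |\varphi|\leq\vartheta/2\}$, and
$V_t/\sqrt2\leq|\zeta(X_t)|\leq V_t$. For $\eta\in(0,1/2)$, let
\[
f_\eta=\log|\zeta+1|-\log|\zeta+\eta|.
\]
On $\LK$, we have $0\leq f_\eta\leq\log(1/\eta)$ and
$f_\eta\leq\log(1+1/|\zeta|)$. For holomorphic $F$, we have
$\Delta_k(F\circ\zeta)=2(\cos\vartheta+\varrho_{ij}(k))F''\circ\zeta=0$. Hence
$f_\eta\in\cH$.

By \eqref{Epos}, the point $w(y)=\zeta(B(y)+\Gamma y)$ lies in $\Sigma$. The
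opening angle of $\Sigma$ is at most $\pi/2$, and so
\[
q_\eta(y):=\Re\frac{w(y)}{\zeta(y)+\eta}\geq0.
\]
Since $|\zeta|\leq|\zeta+\eta|$ and $|\zeta+1|\geq1$, we get
\begin{equation}
\label{Elog}
\cG f_\eta(y)=\Re\frac{\zeta(B(y))}{\zeta(y)+1}
+\Gamma\Re\frac{\zeta(y)}{\zeta(y)+\eta}-q_\eta(y)
\leq|B(y;k)|+\Gamma-q_\eta(y).
\end{equation}
By \eqref{Enorm}, the number $C_t=\int_0^t(\E[|B(X_u;k)|]+\Gamma)\,du$ is
finite.\medskip

\textbf{(a)} Fix $s<t$ and $h>0$, and let
$T_\eta=\inf\{u\geq s:|\zeta(X_u)|<\eta\}$. On $\{T_\eta\leq t\}$, we have
$f_\eta(X_{T_\eta})\geq\log(1/(2\eta))$. Optional stopping and \eqref{Elog} give
\[
\log\big(1/(2\eta)\big)\,\P\big[|\zeta(X_s)|\geq h,\ T_\eta\leq t\big]
\leq\log(1+1/h)+C_t.
\]
Let $\eta\downarrow0$ and then $h\downarrow0$. This proves the claim
simultaneously for all rational $s$ and $t$. Right continuity extends it to all
$s<t$.\medskip

\textbf{(b)} Here $\vartheta=\pi/2$. By \eqref{Elog}, we have
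$\E[\int_0^tq_\eta(X_u)\,du]\leq\log(1/\eta)+C_t$. If $X_u(k)=0$, then
\[
q_\eta(X_u)=\frac1{\sqrt2\,\eta}\sum_{l\neq k}\cA(k,l)|X_u(l)|.
\]
We multiply by $\eta$ and let $\eta\downarrow0$ to obtain
\begin{equation}
\label{Eocc}
\int_0^\infty\1_{\{X_u(k)=0\}}\sum_{l\neq k}\cA(k,l)|X_u(l)|\,du=0
\qquad\text{almost surely.}
\end{equation}
For accessible $k$, we use induction on the length $n$ of the chain. The case
$n=0$ is (a) with $s=0$. If the claim holds for $k_1$, then \eqref{Eocc} shows
that $X_u(k)\neq0$ for almost all $u$, and (a) gives the claim for $k$.

If $k$ is not accessible, we apply Lemma~\ref{Lmom} with $A=|\cA|$. As $B(0)=0$,
we have $r_{x,T}(k)=0$ for all $T$. Hence $X(k)\equiv0$.\qed

\section{Proof of Theorem~\ref{Tconv}}
\label{S6}

By It\^o's formula, each $Y^\gamma$ is a relaxed solution. So we only have to
estimate its distance to $\LE$.

\begin{lemma}
\label{Lsep}
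For every $T>0$, we have $\sup_{t\leq T}\E[\dist(Y^\gamma_t)]\to0$ as
$\gamma\to\infty$. Under the assumption of Theorem~\ref{Tconv}(b), this supremum
is at most $C/\gamma$.
\end{lemma}

\begin{proof}
Let $\psi(v)=(\sum_i1/v_i)^{-1}$ on $(0,\infty)^d$, and $\psi=0$ on $E$. Then
$\psi(v)\leq\min v\leq d\,\psi(v)$. In the interior, the numbers
$w_i=\psi(v)/v_i$ add up to one, and
\[
\partial_i\psi=w_i^2\in[0,1],\qquad
\partial_i\partial_j\psi=\frac2\psi\big(w_i^2w_j^2-\1_{\{i=j\}}w_i^3\big).
\]
It follows that
\[
\frac12\Delta_k\psi(v)=-\frac1{\psi(v)}\sum_{i<j}w_iw_j
\big(w_i^2+w_j^2-2\varrho_{ij}(k)w_iw_j\big)
\leq-\frac{1-\bar\varrho}{d^2}\,\frac{\psi(v)}{v_{(1)}v_{(2)}}.
\]
For the inequality, we kept only the pair of the two smallest coordinates and
used $\max_iw_i\geq1/d$. Let
$q(v)=(1-\bar\varrho)\sigma(v)^2/(d^2v_{(1)}v_{(2)})$ on $(0,\infty)^d$, and
$q=0$ on $E$.

Write $y_t=Y^\gamma_t(k)$, and let $\mu,\eta>0$. We apply It\^o's formula to
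$e^{\mu t}\psi(y_t+(\eta,\dots,\eta))$ and move the nonpositive second order
term to the left hand side. Fatou's lemma allows us first to remove the
localization and then to let $\eta\downarrow0$. Since $\psi(y_0)=0$, we get
\[
e^{\mu t}\E[\psi(y_t)]+\gamma\int_0^te^{\mu s}\E[(q\psi)(y_s)]\,ds
\leq\int_0^te^{\mu s}\E\big[\mu\psi(y_s)+|B(Y_s^\gamma;k)|\big]\,ds.
\]
With $r=r_{x,T}$ from Lemma~\ref{Lmom}, this implies
\begin{equation}
\label{Epsi}
\sup_{t\leq T}\E[\psi(y_t)]\leq\frac{|B(0;k)|+(Ar)(k)}\mu
+\sup_{s\leq T}\E\big[\psi(y_s)\1_{\{\gamma q(y_s)<\mu\}}\big].
\end{equation}
After multiplication by $\beta(k)$ and summation over $k$, the first term on the
right contributes $C/\mu$. In the situation of Theorem~\ref{Tconv}(b), the
second term vanishes for $\mu=\gamma c_0(1-\bar\varrho)/d^2$, and we are done.

In general, fix $\mu$, $\eta$ and $M$. The set
$\{v:\psi(v)\geq\eta,\ |v|\leq M\}$ is compact in $(0,\infty)^d$, so it is
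disjoint from $\{\gamma q<\mu\}$ for large $\gamma$. The second term in
\eqref{Epsi} is then at most $\eta+r(k)^pM^{1-p}$. Hence it tends to zero as
$\gamma\to\infty$. It is also bounded by $r(k)$, so dominated convergence gives
$\limsup_{\gamma\to\infty}\sup_{t\leq T}\E[\dist(Y^\gamma_t)]\leq C/\mu$. Now
let $\mu\to\infty$.
\end{proof}

Part (b) of the theorem follows from Lemma~\ref{Lsep} and Theorem~\ref{Tstab}.
The convergence of the finite-dimensional distributions follows from
Lemma~\ref{Lsep} and Proposition~\ref{Pfdd}.

The pseudo-path topology identifies a path $y$ with the image of $e^{-t}dt$
under $t\mapsto(t,y_t)$, and uses weak convergence of these measures. Random
probability measures on a Polish space converge in law to a given random
probability measure if their integrals against each bounded continuous function
do (\cite[Theorem 4.11]{Kal17}, applied with a bounded metric). For
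$F\in C_b([0,\infty)\times\LK)$, the random variables
$\int_0^\infty e^{-t}F(t,Y_t^\gamma)\,dt$ are uniformly bounded. By Fubini's
theorem and the convergence of the finite-dimensional distributions, all their
moments converge to those of $\int_0^\infty e^{-t}F(t,X_t)\,dt$. This completes
the proof of (a).\qed

\section*{Appendix A: Properties of the harmonic measure}
\setcounter{theorem}{0}
\setcounter{equation}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}
\renewcommand{\theequation}{A.\arabic{equation}}

In this appendix, $\Lambda$ is finite and $\tau_v$ is the time at which $v+W(k)$
first hits $E$. Part (i) of the first lemma is the analogue of
\cite[Lemma 3.1(iii)]{KM10}, with the same proof.

\begin{lemma}
\label{LA1}
\begin{itemize}
\item[(i)] For $x,z\in K^\Lambda$, we have $\int Q_x(dy)\,Q_{y+z}=Q_{x+z}$.
\item[(ii)] If $f\in\cH_\Lambda$, then $Qf=f$ on $K^\Lambda$.
\item[(iii)] Let $g:E^\Lambda\to\R$ be bounded and measurable. Let $U$ be a
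$K^\Lambda$-valued random variable with a density in
$C_c^\infty((\R^d)^\Lambda)$. Then $f_g:=\E[Qg(\cdot+U)]$ belongs to
$\cH_\Lambda$, and $|f_g|+|\nabla f_g|\leq C_U\|g\|_\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) It is enough to consider one site. For $v,v'\in K$, we have
$\tau_v\leq\tau_{v+v'}<\infty$. Apply the strong Markov property at $\tau_v$.

(ii) Apply It\^o's formula and optional stopping at one site after the other.

(iii) Extend $Qg$ by zero outside $K^\Lambda$. Then $f_g$ is the convolution of
a bounded function with a function in $C_c^\infty$, which gives smoothness and
the bounds. By (i), we have $f_g=Qf_g$ on $K^\Lambda$. If coordinate $k$ follows
$v+W_{t\wedge\tau_v}(k)$ and the others are frozen, the Markov property shows
that $f_g$ is a martingale along this path. Hence $\Delta_kf_g=0$ whenever
coordinate $k$ lies in $(0,\infty)^d$, and by continuity on all of $K^\Lambda$.
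\end{proof}

\begin{lemma}
\label{LA2}
For $k\in S$, $v\in K$, $i\leq d$, $r>0$ and $\ep\in(0,1)$, we have
\begin{equation}
\label{EAlog}
\int Q_v^k(dy)\,\Big|y_i\wedge\frac r\ep-v_i\wedge\frac r\ep\Big|
\leq\ep r+6\log(1/\ep)\min v.
\end{equation}
\end{lemma}

\begin{proof}
Let $h=\min v$. The reflection principle, applied to the smallest coordinate,
gives $\P[\tau_v>t]\leq h/\sqrt t$. Hence $\E[\tau_v\wedge s^2]\leq2hs$, and by
Chebyshev's inequality,
\[
\P\big[|W_{i,\tau_v}(k)|>s\big]\leq\P[\tau_v>s^2]+s^{-2}\E[\tau_v\wedge s^2]
\leq3h/s.
\]
So the left hand side of \eqref{EAlog} is at most
$\ep r+\int_{\ep r}^{r/\ep}3hs^{-1}\,ds$.
\end{proof}

\begin{lemma}
\label{LA3}
The measure $Q_v^k$ has mean $v$. For every $\phi\geq0$ with support $\Lambda$,
there is a continuous function $G_\phi$ on $K^\Lambda$ such that
\begin{gather*}
C^{-1}\|x\|_\phi^p\leq QG_\phi(x)\leq G_\phi(x)\leq C\|x\|_\phi^p,\\
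|G_\phi(x+se_{k,i})-G_\phi(x)|\leq Cs\,\phi(k)\big(\|x\|_\phi+s\phi(k)\big)^{p-1}
\qquad\text{for }s\geq0.
\end{gather*}
The constant $C$ depends only on $d$, $\bar\varrho$ and $p$.
\end{lemma}

\begin{proof}
Recall $\theta$ and $p$ from \eqref{Econst}. For $v\in K$, let
$\zeta_{ij}(v)=e^{-\ii\theta/2}v_i+e^{\ii\theta/2}v_j$, and define
\[
G(v)=\sum_{i<j}\Re\big(\zeta_{ij}(v)^p\big)\qquad\text{and}\qquad
G_\phi(x)=G\Big(\sum_k\phi(k)x(k)\Big).
\]
We have $|\arg\zeta_{ij}|\leq\theta/2<\pi/(2p)$ and
$\cos(\theta/2)(v_i+v_j)\leq|\zeta_{ij}(v)|\leq v_i+v_j$. Therefore
$C^{-1}|v|^p\leq G(v)\leq C|v|^p$ and $|\nabla G(v)|\leq C|v|^{p-1}$. This gives
the inequalities that do not involve $Q$. On $(0,\infty)^d$, for every $k$,
\[
\sum_{i,j}\varrho_{ij}(k)\,\partial_i\partial_jG
=2p(p-1)\sum_{i<j}\big(\varrho_{ij}(k)-\bar\varrho\big)
\Re\big(\zeta_{ij}^{p-2}\big)\leq0.
\]
Let coordinate $k$ follow $x(k)+W(k)$ until it hits $E$, and freeze the others.
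By It\^o's formula and Fatou's lemma, $G_\phi$ is a nonnegative supermartingale
along this path. Doing this for one site after the other gives
$QG_\phi\leq G_\phi$. The choice $\phi=\1_{\{k\}}$ shows that the stopped
Brownian motion is bounded in $L^p$, so $Q_v^k$ has mean $v$. Finally, Jensen's
inequality yields
$QG_\phi(x)\geq C^{-1}\int\|y\|_\phi^p\,Q_x(dy)\geq C^{-1}\|x\|_\phi^p$.
\end{proof}

\section*{Appendix B: Proof of Theorem~\ref{Tmain}(b)}

Differentiation with respect to $x$ gives
\[
\Delta_kH(x,y)=8\big(1-\varrho_{12}(k)^2\big)\,y_1(k)y_2(k)\,H(x,y).
\]
So for $y\in E^\Lambda$, with $\Lambda$ finite, the real and imaginary parts of
$H(\cdot,y)$ belong to $\cH_\Lambda$. This proves that the condition is
necessary.

For the converse, fix $\Lambda$, times $s<t$, an event $F\in\cF_s$, a number
$N>\|X_0\|$, and $U$ as in Lemma~\ref{LA1}(iii). Consider the linear functional
\[
g\longmapsto\E\big[\1_F\big(M^{f_g}_{t\wedge\tau_N}-M^{f_g}_{s\wedge\tau_N}\big)\big]
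\]
on the bounded measurable functions on $E^\Lambda$. It is bounded, and it is
continuous under bounded pointwise convergence, because $f_g$ and $\nabla f_g$
are. Hence it is integration against a finite signed measure $\mu$. For
$g=H(\cdot,y)$ with $y\in E^\Lambda$, we have $f_g=\E[H(U,y)]\,H(\cdot,y)$. The
hypothesis thus gives $\int H(x,y)\,\mu(dx)=0$ for all $y\in E^\Lambda$.

As in \cite[Corollary 2.4]{KM10}, we now use the symmetry of $H$. For
$x\in E^\Lambda$ and $y\in K^\Lambda$, Lemma~\ref{LA1}(ii) gives
$H(x,y)=\int H(x,y')\,Q_y(dy')$. So $\int H(x,y)\,\mu(dx)=0$ for all
$y\in K^\Lambda$. Since $|\varrho_{12}(k)|<1$, the function
\[
(a,a')\longmapsto\int\exp\Big(\sum_{k\in\Lambda}
\big[-a_k(x_1+x_2)(k)+\ii a'_k(x_1-x_2)(k)\big]\Big)\,\mu(dx)
\]
vanishes on a nonempty open subset of $(0,\infty)^\Lambda\times\R^\Lambda$. It
is real analytic on this domain, as $|x_1-x_2|\leq x_1+x_2$, and so it vanishes
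identically. Letting $a\downarrow0$, we see that the image of $\mu$ under
$x\mapsto x_1-x_2$ has Fourier transform zero. This map is a homeomorphism from
$E^\Lambda$ onto $\R^\Lambda$, and hence $\mu=0$.

We have shown that $M^{f_g}$, stopped at $\tau_N$, is a martingale for every $g$
and $U$. Given $f\in\cH_\Lambda$, let $g$ be its restriction to $E^\Lambda$.
Then $f_g=\E[f(\cdot+U)]$ by Lemma~\ref{LA1}(ii). Replace $U$ by $\eta U$ and
let $\eta\downarrow0$. By bounded convergence, $M^f$ stopped at $\tau_N$ is a
martingale.\qed

\end{document}
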